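\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newlist{parlist}{enumerate}{1}
\setlist[parlist]{label=(\arabic*),wide=0pt,topsep=0pt}

\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TFT}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Pu}{\mathrm{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
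\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{Derived Block Spaces and the Homology of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lentner, Mierach, Schweigert, and Sommerh\"auser have shown that mapping class groups act projectively on the derived block spaces of a modular category. We prove a converse to their descent theorem, for every modular category, every characteristic, every positive degree, and all boundary labels: If the derived block space is nonzero in genus~$g-1$, then the action in genus~$g$ determines, up to sign, the action on the first homology of the closed surface with coefficients in the base field. Examples show that neither the hypothesis nor the sign can be omitted, and that in general nothing beyond the homology is detected.
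\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A modular category~$\CC$ over an algebraically closed field~$K$, whether semisimple or not, yields projective representations of mapping class groups on its block spaces (cf.~\cite{Ly}). In~\cite{LMSS1}, S.~Lentner, S.~Mierach, C.~Schweigert, and Y.~Sommerh\"auser have extended these representations to the derived block spaces
\[\TFT^m(\Sigma_{g,n}^{X_1,\dots,X_n}) = \Ext^m(X_n \ot \dots \ot X_1, L^{\ot g}),\]
where $L$ is the coend of~$\CC$. Their construction uses an auxiliary boundary component, and their main theorem \cite[Thm.~3.5]{LMSS1} asserts that two mapping classes act in the same way if they agree after this component has been capped off. These actions were subsequently made homotopy coherent by C.~Schweigert and L.~Woike (cf.~\cite{SW}) and incorporated into a three-dimensional field theory by C.~Negron (cf.~\cite{Ne}); for Drinfel'd doubles of finite groups, they are computed in~\cite{LMSS2}. The general constructions leave open how much further the action descends. For a given category, it could a priori be trivial in all positive degrees.

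The main result of this article, Theorem~\ref{ThmMain}, is a converse to the descent theorem that needs no assumption on~$\CC$ or on the characteristic of~$K$. Fix a degree~$m>0$ and labels $X_1,\dots,X_n$. The derived block space in genus~$g-1$ is a direct summand of the one in genus~$g$. We show that, as soon as the former is nonzero, two pure mapping classes that induce the same projective transformation of the latter agree up to sign on~$H_1(\Sigma_g,K)$. The only nonzero space of positive genus that can escape this statement is therefore the first one in the sequence. For all the others, the kernel of the action lies, up to sign, in the Torelli group if~$K$ has characteristic zero, and in the level~$p$ subgroup if~$K$ has characteristic~$p$. For the closed torus in characteristic zero, the modular group thus acts faithfully up to its center.

As a statement about all modular categories, this is the best possible. In every characteristic, there is a category for which the Torelli group, respectively the level~$p$ subgroup, of every closed surface of genus at least two acts trivially in all positive degrees, so that the full converse of the descent theorem is false. The sign does occur, and on the first nonzero space the whole mapping class group can act trivially. We do not determine the kernel for each individual category; in particular, we do not decide whether some category gives a faithful action in higher genus.

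The earlier general work on kernels that we are aware of concerns degree zero. L.~M\"uller and L.~Woike have expressed the orders of Dehn twists in terms of the ribbon structure, extending a computation for small quantum groups in~\cite{DGGPR2}, and have given criteria for the triviality of the action of the Torelli group (cf.~\cite{MW}, see also~\cite{CNW}). In degree zero, our statement is false without a further hypothesis, as the category of vector spaces shows.

Our approach is three-dimensional and plays a vanishing result against a nonvanishing result. T.~Ohtsuki and T.~Kerler have shown that the nonsemisimple invariants of closed 3-manifolds vanish if the first Betti number is positive (cf.~\cite{Oh}, \cite{Ke1}). We use a relative form of this fact: A cobordism that contains a closed nonseparating surface induces a morphism that factors through a projective object, and therefore acts by zero in positive degree. On the other hand, we show that every fraction whose denominator is invertible in~$K$ is the self-linking number of a knot in a manifold with nonzero invariant. This rests on a congruence for cyclic branched coverings, of a type that is familiar for the invariants of periodic manifolds in the semisimple case (cf.~\cite{Gi}). A kernel that is too large would allow us to pass from the second situation to the first without changing the induced map.

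Section~\ref{Sec:Top} contains the required facts about symplectic groups, cobordisms, and branched coverings. Section~\ref{Sec:Cat} recalls the functor of Kerler and Lyubashenko and proves the two results just described. In Section~\ref{Sec:Der}, we deduce the main theorem, give the examples that show its sharpness, and specialize it to Hochschild cohomology.

We use the notation of~\cite{LMSS1}. A modular category is a finite ribbon category with trivial M\"uger center, which we take to be strict. Its projective objects are the same as its injective objects and form a tensor ideal, and it is semisimple if and only if the unit object~$\one$ is projective (cf.~\cite[Sec.~4.2 and Sec.~6.1]{EGNO}). All manifolds are compact and oriented.

\section{Mapping class groups and cobordisms} \label{Sec:Top}
\subsection{The symplectic representation} \label{Sympl}
Let $\Sigma_{g,n}$ be the surface of genus~$g$ with $n$~boundary components, $\Gamma_{g,n}$ its mapping class group, and $\Pu\Gamma_{g,n}$ the pure mapping class group. Capping off all boundary components and passing to homology gives a surjective homomorphism
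\[\sigma\colon \Pu\Gamma_{g,n} \to \Sp(2g,\Z),\]
where we use the standard basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $H_1(\Sigma_g,\Z)$ (cf.~\cite[Thm.~6.4]{FM}). We call its kernel~$\II_{g,n}$ the Torelli group, and we write $\sigma_K(\psi)$ for the image of~$\sigma(\psi)$ in~$\Sp(2g,K)$. The kernel of~$\sigma_K$ is the Torelli group in characteristic zero and the level~$p$ subgroup in characteristic~$p$.

Let $\Sp[d] \subset \Sp(2g,\Z)$ be the principal congruence subgroup of level~$d \ge 1$. It acts transitively on the primitive vectors in a given residue class modulo~$d$, and it maps onto $\Sp(2g,\F_p)$ for each prime~$p$ that does not divide~$d$. If $g \ge 2$, then every noncentral normal subgroup of $\Sp(2g,\Z)$ contains some~$\Sp[d]$, and $\Sp[d]$ is the normal closure of the $d$th power of the transvection along~$\alpha_1$ (cf.~\cite{Me}, see also \cite{BMS}, \cite[Chap.~IV]{Ma}).

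\begin{Lemma} \label{LemNormal}
Suppose that $g \ge 1$ and that $N$ is a normal subgroup of $\Sp(2g,\Z)$ whose image in $\Sp(2g,K)$ is not contained in~$\{\pm 1\}$. Then there is an element $s \in N$ with
\[s\alpha_1 = a\alpha_1 + k\beta_1,\]
where $a$ and $k$ are integers and $k$ is nonzero in~$K$.
\end{Lemma}
\begin{proof}
\begin{parlist}
\item
If $g=1$, we choose an element of~$N$ that is not scalar over~$K$. Some primitive integral vector is not an eigenvector of it over~$K$, and after a conjugation this vector is~$\alpha_1$. If $g \ge 2$, we choose~$d$ with $\Sp[d] \subset N$. If $d$ is nonzero in~$K$, the $d$th power of the transvection along~$\beta_1$ is as required.

\item
In the remaining case, $K$ has characteristic~$p$ and $d = p^j d'$ with $j \ge 1$ and $p \nmid d'$. Every noncentral normal subgroup of $\Sp(2g,\F_p)$ contains the commutator subgroup, which is the whole group except for $A_6 \subset \Sp(4,\F_2)$. In all cases, this subgroup is perfect and transitive on the nonzero vectors. Since $N \cap \Sp[d']$ contains $[N,\Sp[d']]$, there is therefore an element $s \in N \cap \Sp[d']$ with $s\alpha_1 \equiv \beta_1$ modulo~$p$. We write
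\[s\alpha_1 = a\alpha_1 + k\beta_1 + y\]
with $y$ orthogonal to $\alpha_1$ and~$\beta_1$. Then $y$ is divisible by~$d'$, and $\gcd(k,d) = d'$.

\item
For each integral vector $z$ orthogonal to $\alpha_1$ and~$\beta_1$, there is an element of $\Sp(2g,\Z)$ that fixes~$\alpha_1$, maps $\beta_1$ to~$\beta_1+z$, and changes the other basis vectors by multiples of~$\alpha_1$. Conjugating~$s$ with it preserves~$k$ and replaces $y$ by~$y+kz$, so we can assume that $y$ is divisible by~$d$. As $s\alpha_1$ is primitive, we then have $\gcd(a,k,d)=1$, and $(a,k)$ is congruent modulo~$d$ to a coprime pair~$(a',k')$. Multiplying~$s$ by an element of~$\Sp[d]$, we achieve $s\alpha_1 = a'\alpha_1 + k'\beta_1$, and $k'$ is not divisible by~$p$.
\qedhere
\end{parlist}
\end{proof}

\subsection{Connected cobordisms} \label{Cob}
By a decorated surface, we mean a connected surface with one parametrized boundary circle and finitely many framed points labeled by objects of~$\CC$. A cobordism from a decorated surface~$F$ to a decorated surface~$F'$ is a connected 3-manifold whose boundary is identified with the union of~$-F$, an annulus, and~$F'$, together with a labeled framed oriented tangle that ends in the framed points. Up to diffeomorphism, these are the morphisms of a category, which is monoidal with respect to the boundary connected sum. The unit object is the disk~$D$. We identify its undecorated endomorphisms with closed connected 3-manifolds by attaching a ball, so that composition becomes the connected sum. Homology groups always refer to the underlying manifolds, from which the decorations are not removed.

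The undecorated surfaces~$\Sigma_{g,1} = \Sigma_{1,1}^{\ot g}$ and the undecorated cobordisms form a subcategory that is generated by finitely many morphisms under composition and tensor product (cf.~\cite{Ke2}). It is a ribbon category: Its braiding, twist, evaluation, and coevaluation arise from a crossing, a full twist, a cap, and a cup in~$D \times [0,1]$ by replacing the tubular neighborhood of each strand by a product $\Sigma_{g,1} \times [0,1]$. The trace of an endomorphism~$C$ of~$\Sigma_{g,1}$ is therefore the closed manifold~$\widehat{C}$ obtained from~$S^3$ by replacing the tubular neighborhood of a zero-framed unknot by~$C$ with its two ends glued together. In other words, we glue the ends of~$C$ and then attach a solid torus whose meridian runs once across the annulus. In particular, if $C$ arises by cutting~$S^3$ open along a Seifert surface of a knot, then $\widehat{C} = S^3$, and $\widehat{C^q}$ is the $q$-fold cyclic covering of~$S^3$ branched over the knot.

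For a decorated surface~$F$, we denote by~$E_F$ the cobordism that arises from $F \times [0,1]$ by surgery along a boundary-parallel curve in $F \times \{1/2\}$, framed by the surface.

\begin{Lemma} \label{LemCut}
Suppose that $W = W^+ \circ W^-$ is the composition of two cobordisms along~$F_0$, and that a nonzero class $e \in H_1(F_0,\Q)$ maps to zero both in $H_1(W^-,\Q)$ and in $H_1(W^+,\Q)$. Then
\[W = W_2 \circ (E_F \ot \id_{F'}) \circ W_1\]
for suitable decorated surfaces $F$, $F'$ and cobordisms $W_1$, $W_2$.
\end{Lemma}
\begin{proof}
\begin{parlist}
\item
By the Mayer-Vietoris sequence, a nonzero multiple of~$e$ is the boundary of a class in~$H_2(W,\Z)$. We represent this class by an embedded closed surface in the interior of~$W$ that is transverse to the tangle. Because the intersection form of~$F_0$ is nondegenerate, some closed curve in~$F_0$ has nonzero intersection number with this surface, and hence with one of its components~$S$. So $S$ does not separate~$W$.

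\item
We choose a knot~$\gamma$ that avoids the tangle and meets~$S$ transversely in one point, and let $F$ be the part of~$S$ outside a thin tubular neighborhood of~$\gamma$. Let $W'$ be the result of an integral surgery along~$\gamma$. The boundary of~$F$ is a meridian of~$\gamma$, and $F$ induces the zero framing on it. Surgery on~$W'$ along~$\partial F$ therefore gives back~$W$.

\item
We now thicken~$F$ in~$W'$ to one side. This gives a handlebody $F \times [0,1]$ with $F = F \times \{1\}$. We join $F \times \{0\}$ to a collar of the incoming surface of~$W'$ by a solid tube that avoids the tangle, and let $W_1$ be the union of the collar, the tube, and the handlebody. Both $W_1$ and the closure~$W_2$ of its complement are connected. They meet in a connected surface with one boundary circle, decorated by its intersections with the tangle. Since this surface contains~$F$, it has the form~$F \ot F'$. We have $W' = W_2 \circ W_1$, and the surgery along~$\partial F$ inserts $E_F \ot \id_{F'}$ between the two factors.
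\qedhere
\end{parlist}
\end{proof}

\subsection{Branched coverings} \label{Branch}
Every integral square matrix~$V$ for which $V - V^T$ is unimodular is a Seifert matrix of a knot in~$S^3$. The first homology group of the $q$-fold cyclic covering branched over this knot is the cokernel of $V - tV^T$ over the ring $\Z[t]/(t^q-1)$ (cf.~\cite[Chap.~8]{BZ}).

\begin{Lemma} \label{LemKnot}
Suppose that $\ell$ is a prime that does not divide the positive integer~$d$. Then there is a knot in~$S^3$ such that, for every positive multiple~$q$ of~$\ell$, the first homology group of the $q$-fold cyclic branched covering maps onto~$\Z/d$.
\end{Lemma}
\begin{proof}
The ring $B = (\Z/d)[t]/(1+t+\dots+t^{\ell-1})$ is free over~$\Z/d$, and the entries of the row vector $u = (1,t,\dots,t^{\ell-2})$ form a basis. In~$B$, we have $t^\ell = 1$, and $t-1$ is invertible because $B/(t-1) = \Z/(d,\ell) = 0$. We choose an integral matrix~$A$ with $uA = t(t-1)^{-1}u$ and set
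\[V = \begin{pmatrix} 0 & A \\ A^T - I & 0 \end{pmatrix}.\]
Then $V - V^T$ is the standard symplectic matrix, and
\[(u,0)\,(V - tV^T) = \big(0,\, (1-t)uA + tu\big) = 0.\]
Multiplication with $(u,0)$ therefore maps the cokernel of $V - tV^T$ onto~$B$.
\end{proof}

\section{Tensor categories} \label{Sec:Cat}
\subsection{The functor of Kerler and Lyubashenko} \label{KL}
We use the extension of Lyubashenko's representations to cobordisms. It is due to T.~Kerler and V.~Lyubashenko (cf.~\cite{KL}); for the formulation with tangles, we refer to~\cite{DGGPR1} and \cite[Sec.~4 and Sec.~5]{De}. It assigns to a decorated surface~$F$ of genus~$g$ with labels $Y_1,\dots,Y_n$ the object
\[J(F) = L^{\ot g} \ot Y_1 \ot \dots \ot Y_n\]
and to a cobordism~$W$ from $F$ to~$F'$ a morphism $J(W)\colon J(F) \to J(F')$. The framing anomaly is governed by a nonzero scalar~$\delta$, and we write $f \doteq f'$ if $f$ and~$f'$ differ by an integral power of~$\delta$. We need the following known properties:
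\begin{enumerate}[label=(J\arabic*)]
\item \label{J1}
Up to powers of~$\delta$, the assignment~$J$ preserves identities, compositions, tensor products, braidings, and twists. Strands labeled by~$\one$ can be omitted.

\item \label{J2}
If $C_\psi$ is the mapping cylinder of $\psi \in \Pu\Gamma_{g,n+1}$, viewed as a mapping class of~$F$ that fixes the framed points, then postcomposition with the morphisms~$J(C_\psi)$ gives Lyubashenko's projective action on $\Hom_\CC(P,J(F))$, where $P$ is the label of the boundary circle (cf.~also~\cite{DGGPR2}).

\item \label{J3}
We have $J(E_F) \doteq \eta_{J(F)}$, where $\eta$ is the natural endomorphism of the identity functor obtained by encircling a strand with a zero-framed surgery circle. It vanishes on all indecomposable projective objects except for the projective cover~$P_\one$ of the unit object, on which it is a composition $P_\one \to \one \to P_\one$ (cf.~\cite[Sec.~2 and Lem.~4.4]{DGGPR1}).
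\end{enumerate}
Some of these sources use the end instead of the isomorphic coend, or other orientation conventions. This changes~$\sigma$ at most by conjugation with a fixed matrix and affects none of our statements.

For a closed connected 3-manifold~$M$, the morphism $J(M)$ is a scalar~$\tau(M)$. By~\ref{J1}, we have $\tau(S^3) \doteq 1$ and $\tau(M \# M') \doteq \tau(M)\tau(M')$. In a ribbon category, the trace of an endomorphism~$f$ of~$X$ equals
$\ev_X \circ\, c_{X,X^*} \circ (\theta_X f \ot \id_{X^*}) \circ \coev_X$
for any choice of a dual. Since a monoidal functor preserves duals, \ref{J1} also yields
\begin{equation} \label{EqTrace}
\tr J(C) \doteq \tau(\widehat{C})
\end{equation}
for every undecorated endomorphism~$C$ of~$\Sigma_{g,1}$.

\subsection{A vanishing result} \label{Van}
The following is the relative form of the vanishing theorem of Ohtsuki and Kerler mentioned in the introduction.

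\begin{Proposition} \label{PropVan}
Under the hypotheses of Lemma~\ref{LemCut}, the morphism $J(W)$ factors through a projective object.
\end{Proposition}
\begin{proof}
By Lemma~\ref{LemCut}, \ref{J1}, and~\ref{J3}, it suffices to show that $\eta_Y$ factors through a projective object for every~$Y$. We can assume that $Y$ is indecomposable and that $\eta_Y \neq 0$. As $Y$ is a quotient of a projective object, the naturality of~$\eta$ gives a morphism $f\colon P_\one \to Y$ with $f \circ \eta_{P_\one} \neq 0$. The object~$P_\one$ is indecomposable and injective, so its socle is simple and equal to the image of~$\eta_{P_\one}$. Hence $f$ is a monomorphism. It splits, which shows that $Y \cong P_\one$.
\end{proof}

\subsection{Integrality of eigenvalues} \label{Int}
In order to use congruences also in characteristic zero, we need to control denominators simultaneously in all genera.

\begin{Lemma} \label{LemRing}
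There is a finitely generated subring $R \subset K$ that contains $\delta^{\pm 1}$ such that, for all~$g$ and all undecorated endomorphisms~$C$ of~$\Sigma_{g,1}$, the eigenvalues of~$J(C)$ are integral over~$R$.
\end{Lemma}
\begin{proof}
\begin{parlist}
\item
Let $P$ be a projective generator and $A = \End(P)$. Since $L \ot P$ is projective, there are finitely many morphisms $i_j\colon L \ot P \to P$ and $r_j\colon P \to L \ot P$ with $\sum_j r_j i_j = \id$. For a word~$w$ of length~$g$ in the indices~$j$, we define $i_w\colon L^{\ot g} \ot P \to P$ and $r_w\colon P \to L^{\ot g} \ot P$ recursively by
\[i_{jw} = i_j \circ (\id_L \ot\, i_w), \qquad r_{jw} = (\id_L \ot\, r_w) \circ r_j,\]
starting with~$\id_P$ for the empty word. Then $\sum_w r_w i_w = \id$, where the sum is over the words of a fixed length. We call the elements $i_w \circ (f \ot \id_P) \circ r_{w'}$ of~$A$ the entries of a morphism $f\colon L^{\ot g} \to L^{\ot h}$. They determine~$f$, and composition corresponds to matrix multiplication.

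\item
We fix a basis of~$A$ and choose~$R$ so large that it contains~$\delta^{\pm1}$ and that the $R$-span~$A_R$ of the basis is a unital subring, is stable under the maps $a \mapsto i_j \circ (\id_L \ot\, a) \circ r_{j'}$, and contains the entries of the images under~$J$ of the finitely many generating cobordisms. The morphisms with entries in~$A_R$ are then closed under composition and under $f \mapsto \id_L \ot f$. They are also closed under $f \mapsto f \ot \id_L$, because the entries of~$f \ot \id_L$ are
\[i_w \circ (f \ot i_j r_{j'}) \circ r_{w'} =
\sum_{w''} \big(i_w \circ (f \ot \id_P) \circ r_{w''}\big) \circ \big(i_{w''} \circ (\id \ot\, i_j r_{j'}) \circ r_{w'}\big).\]
So every $J(C)$ has entries in~$A_R$. A matrix ring over~$A_R$ is a finitely generated $R$-module, and therefore $J(C)$ is annihilated by a monic polynomial over~$R$.
\qedhere
\end{parlist}
\end{proof}

\subsection{A nonvanishing result} \label{Nonvan}
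The first homology group of a rational homology sphere carries the linking form~$\lk$. It is symmetric and nondegenerate, takes values in~$\Q/\Z$, and turns connected sums into orthogonal sums.

\begin{Proposition} \label{PropNonvan}
Suppose that $a$ and $k$ are integers and that $k$ is nonzero in~$K$. Then there are undecorated cobordisms $C^-\colon D \to \Sigma_{1,1}$ and $C^+\colon \Sigma_{1,1} \to D$ such that
\begin{enumerate}
\item $\alpha_1$ maps to zero in $H_1(C^-,\Q)$,
\item $a\alpha_1 + k\beta_1$ maps to zero in $H_1(C^+,\Q)$,
\item the scalar $J(C^+) \circ J(C^-)$ is nonzero.
\end{enumerate}
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
Let $d$ be a positive integer that is nonzero in~$K$. We first construct a rational homology sphere~$M$ with $\tau(M) \neq 0$ whose first homology group maps onto~$\Z/d$. With~$R$ as in Lemma~\ref{LemRing}, the ring $R[1/d]$ is finitely generated. Its quotient by a maximal ideal is therefore a finite field, whose characteristic~$\ell$ does not divide~$d$. We extend the quotient map to a homomorphism $\pi\colon \bar{R} \to \bar{\F}_\ell$ on the integral closure~$\bar{R}$ of $R[1/d]$ in~$K$.

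Let $C$ arise by cutting~$S^3$ open along a Seifert surface of the knot provided by Lemma~\ref{LemKnot} for $\ell$ and~$d$, and let $f = J(C)$. We decompose the domain of~$f$ into the generalized eigenobjects~$Y_\mu$. The trace is additive on exact sequences (cf.~\cite[Sec.~4.7]{EGNO}) and hence vanishes on nilpotent endomorphisms, so that
\[\tr(f^j) = \sum_\mu \mu^j \dim(Y_\mu)\]
for $j \ge 1$. The eigenvalues~$\mu$ lie in~$\bar{R}$. So do the dimensions, because $\dim$ is a ring homomorphism on the Grothendieck ring, which is a finitely generated abelian group. We choose a power $q > 1$ of~$\ell$ such that all $\pi(\dim(Y_\mu))$ lie in~$\F_q$. Then
\[\pi(\tr(f^q)) = \pi(\tr(f))^q.\]
By~\eqref{EqTrace}, we have $\tr(f) \doteq \tau(S^3) \doteq 1$, so the right-hand side is nonzero. Applying~\eqref{EqTrace} again, we find that $M = \widehat{C^q}$ satisfies $\tau(M) \neq 0$. Its first homology group maps onto~$\Z/d$. This group is finite: Modulo~$\ell$, the element $t-1$ of $\Z[t]/(t^q-1)$ is nilpotent, so that the matrix $V - tV^T$ from Paragraph~\ref{Branch} becomes invertible.

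\item
Let $G \subset \Q/\Z$ be the set of all self-linking numbers $\lk(x,x)$ that occur in rational homology spheres with nonzero invariant. By taking connected sums, we see that $G$ is closed under addition, and so it is a subgroup of the torsion group~$\Q/\Z$. For the manifold just constructed, the nondegeneracy of the linking form gives classes $x$ and~$y$ with $\lk(x,y) = 1/d$. Hence $G$ contains
\[2/d = \lk(x+y,x+y) - \lk(x,x) - \lk(y,y).\]
We take $d = 2|k|$ if the characteristic of~$K$ is not~$2$. Otherwise, $k$ is odd, and we take $d = |k|$. In both cases, $2/d$ has order~$|k|$ in~$\Q/\Z$, and therefore $-a/k \in G$.

\item
Consequently, there is a framed knot with rational self-linking number~$-a/k$ in a rational homology sphere~$M$ with $\tau(M) \neq 0$. We identify the boundary of its tubular neighborhood with~$\Sigma_1$ in such a way that $\alpha_1$ is the meridian and $\beta_1$ is the longitude given by the framing. In the rational homology of the exterior, we then have $\beta_1 = -(a/k)\alpha_1$. (If the orientation of~$\Sigma_1$ requires us to reverse the meridian, we start with~$a/k$ instead.) After we remove a small ball that meets the torus in a disk, the neighborhood and the exterior become cobordisms $C^-$ and~$C^+$ with the first two properties, and $J(C^+) \circ J(C^-) \doteq \tau(M) \neq 0$.
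\qedhere
\end{parlist}
\end{proof}

\section{Derived block spaces} \label{Sec:Der}
\subsection{The action in terms of cobordisms} \label{Act}
We fix labels $X_1,\dots,X_n$ and set $X = X_n \ot \dots \ot X_1$. Let $F_g$ be the decorated surface of genus~$g$ with the labels $X_1^*,\dots,X_n^*$, so that $J(F_g) = L^{\ot g} \ot X^*$ and $F_g = \Sigma_{1,1} \ot F_{g-1}$. In \cite[Par.~3.2]{LMSS1}, the map~$\TFT^m(\psi)$ for $\psi \in \Pu\Gamma_{g,n}$ is defined by letting a preimage $\tilde\psi \in \Pu\Gamma_{g,n+1}$ act on the complex
\[\Hom_\CC(P_\bullet \ot X, L^{\ot g}) \cong \Hom_\CC(P_\bullet, J(F_g)),\]
where $P_\bullet$ is a projective resolution of~$\one$. By the descent theorem, its projective class~$[\TFT^m(\psi)]$ does not depend on the preimage. In view of~\ref{J2}, we can thus identify
\[\TFT^m(\Sigma_{g,n}^{X_1,\dots,X_n}) = \Ext^m(\one,J(F_g)), \qquad [\TFT^m(\psi)] = [\Ext^m(\one,J(C_{\tilde\psi}))].\]
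The unit and the counit of~$L$ exhibit $\one$ as a direct summand of~$L$. The derived block space in genus~$g-1$ is therefore a direct summand of the one in genus~$g$.

If all labels except possibly~$X_1$ are equal to~$\one$, the description simplifies. We can then omit the other points and choose a preimage that is supported away from the remaining one. So $\psi$ acts via
\begin{equation} \label{EqOne}
J(C_{\bar\psi}) \ot \id_{X^*},
\end{equation}
where $\bar\psi \in \Gamma_{g,1}$ arises from~$\psi$ by capping off all boundary components but the first, or is a preimage of~$\psi$ if~$n=0$.

\subsection{The converse of the descent theorem} \label{Conv}
We now combine the results of Section~\ref{Sec:Cat}. The argument is linear, and therefore gives somewhat more than a bound for the kernel.

\begin{Theorem} \label{ThmMain}
Let $\CC$ be a modular category over~$K$, let $g \ge 1$, $n \ge 0$, and $m \ge 1$, and suppose that
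\[\TFT^m(\Sigma_{g-1,n}^{X_1,\dots,X_n}) \neq 0.\]
Then the projective action of $\Pu\Gamma_{g,n}$ on $\TFT^m(\Sigma_{g,n}^{X_1,\dots,X_n})$ has the following properties:
\begin{enumerate}
\item If $[\TFT^m(\psi)] = [\TFT^m(\psi')]$, then $\sigma_K(\psi) = \pm\sigma_K(\psi')$.
\item If $\TFT^m(\psi)$ is a linear combination of maps $\TFT^m(\phi)$ with $\phi \in \II_{g,n}$, then $\sigma_K(\psi) = \pm 1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
\begin{parlist}
\item
The first assertion follows by applying the second one to~$\psi^{-1}\psi'$. The span~$\mathcal{A}$ of the maps $\TFT^m(\phi)$ with $\phi \in \II_{g,n}$ is a finite-dimensional unital algebra that is normalized by all~$\TFT^m(\psi)$. Therefore
\[N = \{\psi \in \Pu\Gamma_{g,n} \mid \TFT^m(\psi) \in \mathcal{A}\}\]
is a normal subgroup of~$\Pu\Gamma_{g,n}$, and $\sigma(N)$ is a normal subgroup of~$\Sp(2g,\Z)$. Assume that $\sigma_K(N)$ is not contained in~$\{\pm 1\}$. By Lemma~\ref{LemNormal}, there is then an element $\psi \in N$ with
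\[\sigma(\psi)\alpha_1 = a\alpha_1 + k\beta_1,\]
where $k$ is nonzero in~$K$.

\item
We choose $C^-$ and $C^+$ for $a$ and~$k$ as in Proposition~\ref{PropNonvan}. The morphisms $J(C^-) \ot \id$ and $J(C^+) \ot \id$ induce linear maps
\[\Ext^m(\one,J(F_{g-1})) \xrightarrow{\;u\;} \Ext^m(\one,J(F_g)) \xrightarrow{\;v\;} \Ext^m(\one,J(F_{g-1})),\]
and $v \circ u$ is a nonzero multiple of the identity.

\item
For $\phi \in \II_{g,n}$, we consider the cobordisms
\[W^- = C_{\tilde\psi\tilde\phi} \circ (C^- \ot \id_{F_{g-1}}), \qquad W^+ = C^+ \ot \id_{F_{g-1}}.\]
The nonzero class $e = a\alpha_1 + k\beta_1 \in H_1(F_g,\Q)$ maps to zero in $H_1(W^+,\Q)$. It also maps to zero in $H_1(W^-,\Q)$, because $e = \sigma(\psi\phi)\alpha_1$. By Proposition~\ref{PropVan}, the morphism $J(W^+ \circ W^-)$ factors through a projective object. This object is injective and $m \ge 1$, so that
\[v \circ \TFT^m(\psi) \circ \TFT^m(\phi) \circ u = 0.\]
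By linearity, we can replace $\TFT^m(\phi)$ in this equation by any element of~$\mathcal{A}$, in particular by~$\TFT^m(\psi)^{-1}$. This gives $v \circ u = 0$, which contradicts the hypothesis that $\Ext^m(\one,J(F_{g-1}))$ is nonzero.
\qedhere
\end{parlist}
\end{proof}

The positivity of~$m$ enters only in the last step. For $m=0$, this step shows that every morphism $\one \to J(F_{g-1})$ factors through a projective object. The conclusions therefore also hold in degree zero if there is a morphism that does not, as is the case if $n=0$ and $\CC$ is not semisimple.

If the surface has a boundary, both the hypothesis and the sign can be removed by a suitable choice of the labels:

\begin{Cor} \label{CorLabels}
Suppose that $\CC$ is not semisimple and that $g,n,m \ge 1$. Then there are labels for which $[\TFT^m(\psi)] = [\TFT^m(\psi')]$ implies $\sigma_K(\psi) = \sigma_K(\psi')$.
\end{Cor}
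\begin{proof}
A finite projective resolution of~$\one$ would split, because projective objects are injective. So there is an object~$Y$ with $\Ext^m(\one,Y) \neq 0$. We choose~$X_1$ with $X_1^* \cong L \ot Y$ and label the other boundary components by~$\one$. If $\psi$ acts by a scalar, then \eqref{EqOne} shows that the extension of~$\bar\psi$ by the identity of one further handle acts by a scalar on $\Ext^m(\one,L^{\ot (g+1)} \ot Y)$. Theorem~\ref{ThmMain} applies to this space in genus~$g+1$. It yields $\sigma_K(\psi) \oplus 1 = \pm 1$, and hence $\sigma_K(\psi) = 1$.
\end{proof}

\subsection{Descent to the symplectic group} \label{Desc}
To show that these results are sharp, we give a condition under which the action in positive degree descends to~$\Sp(2g,\Z)$. It is modeled on the criterion for degree zero in~\cite{MW}. A decomposition $\CC = \CC_0 \oplus \CC_1$ as an abelian category induces a decomposition $L = L_0 \oplus L_1$, where $L_i$ is the coend of $A^* \ot A$ over the objects $A \in \CC_i$.

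\begin{Proposition} \label{PropDesc}
Suppose that $L_1$ is projective and that $L_0 = T \oplus Q$, where $Q$ is projective and $T \in \CC_0$ satisfies
\[\theta_T = \id_T \qquad \text{and} \qquad c_{A^*,T} \circ c_{T,A^*} = \id_{T \ot A^*}\]
for all $A \in \CC_0$. Suppose also that $\CC_0$ is closed under duals. If $m \ge 1$ and all labels except possibly~$X_1$ are equal to~$\one$, then $\II_{g,n}$ acts trivially on the derived block space.
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
The object $T^{\ot g}$ is a direct summand of~$L^{\ot g}$ with a projective complement. By~\eqref{EqOne}, it therefore suffices to find normal generators of~$\II_{g,1}$ whose action on~$L^{\ot g}$ restricts to a scalar on~$T^{\ot g}$. The group~$\II_{g,1}$ is generated by Dehn twists along separating curves and by bounding pair maps (cf.~\cite{Pu}).

\item
A separating curve can be moved by a mapping class to the boundary of the first $h$~handles, for some~$h \le g$. Its Dehn twist then acts by $\theta_{L^{\ot h}} \ot \id$. Our hypotheses imply that $\theta_{T^{\ot h}}$ is the identity.

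\item
Similarly, a bounding pair can be moved to the pair that consists of~$\alpha_{h+1}$ and a second curve with which it bounds the first $h$~handles, for some~$h<g$. These curves correspond to the edges labeled $A_{h+1}$ and~$Y_{h+1}$ in the net of \cite[Par.~2.5]{LMSS1}. By the rule in \cite[Par.~2.6]{LMSS1}, their Dehn twists are induced by applying the twist to the factor~$A^*$, respectively $L^{\ot h} \ot A^*$, of $L^{\ot h} \ot A^* \ot A$. The bounding pair map, or its inverse, therefore acts by
\[\big((\theta_{L^{\ot h}} \ot \id_L) \circ \fN^l_{L^{\ot h},L}\big) \ot \id,\]
where $\fN^l_{L^{\ot h},L}$ is induced by the double braiding of $L^{\ot h}$ with~$A^*$. By our hypotheses, the morphism in parentheses restricts to the identity on $T^{\ot h} \ot L_0$.
\qedhere
\end{parlist}
\end{proof}

\subsection{Two examples} \label{Ex}
We write $\fT$ for the automorphism of~$L$ by which the Dehn twist along~$\alpha_1$ acts. If the coend is the dual of a Hopf algebra with the coadjoint action and the twist is given by the element~$v$, then $\fT(\varphi)(b) = \varphi(bv)$ (cf.~\cite[Par.~2.4]{LMSS1}).

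Suppose first that $K$ has characteristic~$p$, and let $\CC$ be the category of modules over the Drinfel'd double of~$\Z/p$. Then $\Ext^m(\one,\one) = H^m(\Z/p,K)$ is nonzero for all~$m$. Since the double is commutative, $L$ is a direct sum of copies of~$\one$, and Proposition~\ref{PropDesc} applies with $\CC_0 = \CC$ and~$T=L$. Moreover, we have $v^p = 1$ and hence $\fT^p = \id_L$. By the description of~$\Sp[p]$ in Paragraph~\ref{Sympl}, the entire level~$p$ subgroup acts trivially if $g \ge 2$, $m \ge 1$, and the labels are as in that proposition.

In characteristic zero, we take the category of symplectic fermions for a two-dimensional symplectic space~$\fh$ (cf.~\cite{Ru}, \cite{FGR}), a modular category that is defined over a cyclotomic field. It has the form $\CC_0 \oplus \CC_1$, where $\CC_1$ is semisimple, so that $L_1$ is projective, and $\CC_0$ is the tensor category of supermodules over the exterior algebra $\Lambda = \Lambda(\fh)$. The braiding on~$\CC_0$ is the symmetry of super vector spaces composed with the exponential of an element of $\fh \ot \fh$, and the twist is given by an element $v \in 1 + \Lambda^2(\fh)$. Equivalently, $\CC_0$ consists of the modules over the Hopf algebra $B = \Lambda \oplus \Lambda\kappa$, where $\kappa$ is a group-like involution that anticommutes with~$\fh$ and $\Delta(x) = 1 \ot x + x \ot \kappa$ for~$x \in \fh$. This is also the Hopf algebra behind the homological field theory in~\cite{Ke3}. For $x \in \fh$ and $b \in B$, we have
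\[S(x_{(1)})\, b\, x_{(2)} = bx - x\kappa b\kappa =
\begin{cases}
0 & \text{if } b \in \Lambda, \\
-2ax\kappa & \text{if } b = a\kappa \text{ with } a \in \Lambda.
\end{cases}\]
Therefore $L_0 = B^*$ is the direct sum of the module $T = \Lambda^*$, which is annihilated by~$\fh$, and the module $Q = (\Lambda\kappa)^*$, which is free over~$\Lambda$ and hence projective. So the hypotheses of Proposition~\ref{PropDesc} are satisfied.

In both examples, we can use the labels from the proof of Corollary~\ref{CorLabels} and obtain the kernel exactly:

\begin{Cor} \label{CorSharp}
Over every algebraically closed field~$K$, there is a nonsemisimple modular category with the following properties for all $g \ge 2$ and $m \ge 1$. The kernel of~$\sigma_K$ acts trivially on $\TFT^m(\Sigma_g)$, and for every $n \ge 1$ there are labels for which
\[[\TFT^m(\psi)] = [\TFT^m(\psi')] \quad \Longleftrightarrow \quad \sigma_K(\psi) = \sigma_K(\psi').\]
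\end{Cor}

The second example also accounts for the hypothesis and the sign in Theorem~\ref{ThmMain}. Let $\Pi$ be the odd one-dimensional module. Since $\Ext^*_\Lambda(K,K)$ is a polynomial ring on two generators of degree one and odd parity, $\Ext^m(\one,\one)$ is nonzero exactly for even~$m$, and $\Ext^m(\one,\Pi)$ is nonzero exactly for odd~$m$. For the closed torus and $m \ge 1$, we get
\[\TFT^m(\Sigma_1) =
\begin{cases}
\Ext^m(\one,\one) \ot_K T_{\mathrm{even}} & \text{if $m$ is even,} \\
\Ext^m(\one,\Pi) \ot_K T_{\mathrm{odd}} & \text{if $m$ is odd,}
\end{cases}\]
where the modular group acts on the second factor, which is two-dimensional.

If $m$ is odd, this is the first nonzero derived block space in degree~$m$. As $v \in 1+\Lambda^2(\fh)$, the map~$\fT$ is the identity on~$T_{\mathrm{odd}}$. The Dehn twist normally generates $\SL(2,\Z)$, so the whole group acts trivially. It is therefore not enough to assume in Theorem~\ref{ThmMain} that the space in genus~$g$ is nonzero.

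If $m$ is even, the theorem applies and shows that the image of $\SL(2,\Z)$ in $\PGL(2,K)$ contains a nonabelian free group. The centralizer of a nontrivial element of $\PGL(2,K)$ is virtually abelian. Hence the central element~$-1$ acts trivially, and the sign cannot be omitted.

\subsection{Hochschild cohomology} \label{Hoch}
Finally, let $\CC$ be the category of modules over a factorizable ribbon Hopf algebra~$A$. By \cite[Par.~3.4]{LMSS1}, the action on $\TFT^m(\Sigma_1)$ is isomorphic to the projective action of the modular group on the Hochschild cohomology group $HH^m(A,A)$ that was introduced in~\cite{LMSS0}. The derived block space of the sphere is $\Ext_A^m(K,K)$, so the case $g=1$ and $n=0$ of Theorem~\ref{ThmMain} reads as follows:

\begin{Cor} \label{CorHoch}
Suppose that $m \ge 1$ and $\Ext_A^m(K,K) \neq 0$. If $K$ has characteristic zero, the kernel of the projective action of $\SL(2,\Z)$ on $HH^m(A,A)$ is contained in~$\{\pm 1\}$. If $K$ has characteristic~$p$, every element of this kernel is congruent to~$\pm 1$ modulo~$p$.
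\end{Cor}

\end{document}
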